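\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hw}{\hat{w}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of Landau damping below survival threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
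We give a short, self-contained proof of T.~T.~Nguyen's theorem on the nonlinear stability of compactly supported radial equilibria of the relativistic Vlasov--Klein--Gordon system in three dimensions. The electric field is the sum of Klein--Gordon waves of size $t^{-3/2}$ and a regular part of size $t^{-3}$. The proof rests on two exact identities. First, once the solution is projected off the Langmuir modes, what remains obeys a screened Poisson law that satisfies Penrose's condition. Second, in oscillation-center coordinates the waves act on the particles through a quadratic potential. These identities replace the expansions of the characteristics and the case-by-case study of interactions in the original proof. The smallness assumption is stated in the norm that the original proof uses, since the weaker norm printed in the original statement admits a counterexample.
\end{abstract}

\tableofcontents

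\section{Introduction}

A uniform collisionless plasma responds to a small localized disturbance in two ways. Particles with different velocities drift apart, so that the charge imbalance spreads out. At the same time the plasma oscillates as a whole and radiates Langmuir waves. When these waves are faster than every particle, they cannot be absorbed, and they dominate the electric field at large times. Nguyen \cite{N} showed that this picture persists for the nonlinear Vlasov--Klein--Gordon system. The purpose of this paper is to prove his theorem by a much shorter route.

\subsection{Phase mixing and Landau damping}

Under free transport in $\RR^3$, velocity averages stay bounded in $L^1_x$ and decay like $t^{-3}$ in $L^\infty_x$. Each spatial derivative gains a further $t^{-1}$. If the dielectric function of an equilibrium is bounded away from zero, which is Penrose's condition, the linearized field inherits the decay of free transport. The nonlinear theory in this regime is due to Mouhot and Villani \cite{MV} on the torus, and to Bedrossian, Masmoudi and Mouhot \cite{BMM1} for screened interactions in the whole space. Han-Kwan, Nguyen and Rousset \cite{HKNR1} gave a Lagrangian proof of the latter result, in the spirit of Bardos and Degond \cite{BD}. Huang, Q.-H.~Nguyen and Xu \cite{HNX} removed its logarithmic loss.

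\subsection{Plasma oscillations and the survival threshold}

Without screening, Penrose's condition fails at long wavelengths, and the linearized field contains a Klein--Gordon type wave \cite{BMM2,HKNR2}. When particle speeds are bounded, this wave is undamped for all wave numbers below a survival threshold \cite{Nlin,HKNR3}; see \cite{LNX} for recent pointwise estimates. For the Coulomb interaction, nonlinear stability has been proved near the Poisson equilibrium \cite{IPWW,IN}, where the oscillations are still damped like $e^{-|k|t}$.

\subsection{The Vlasov--Klein--Gordon system}

The model of \cite{N} for the undamped regime is
\begin{equation}\label{VKG}
\begin{gathered}
\partial_t f+\hv\cdot\nabla_x f+E\cdot\nabla_v f=0,\qquad E=-\nabla_x\phi,\\
(\partial_t^2-\Delta_x+m_0^2)\phi=n_{\mathrm{ions}}-\int_{\RR^3} f\,dv,
\end{gathered}
\end{equation}
on $\RR^3_x\times\RR^3_v$, with data $(f,\phi,\partial_t\phi)|_{t=0}=(f_0,\phi_0,\phi_1)$. Here $\jb v=\sqrt{1+|v|^2}$, $\hv=v/\jb v$, and $m_0>0$. Classical solutions were studied in \cite{KRST}. Stability of the vacuum is proved in \cite{Nvac}, and in \cite{Lee} in dimensions four and higher. Near nonzero equilibria, we know of no proof of asymptotic stability other than that of \cite{N}.

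\subsection{Main results}

The equilibria are those of \cite{N}. Thus $\mu(v)=\varphi(\jb v)$ is nonnegative, compactly supported and sufficiently smooth ($\varphi\in C^{20}$ is enough), with
\begin{equation}\label{tau0}
\int_{\RR^3}\mu\,dv=n_{\mathrm{ions}},\qquad \tau_0^2:=m_0^2+\int_{\RR^3}\varphi'(\jb v)\,dv>0 .
\end{equation}
We write $D=-i\nabla_x$. The Langmuir frequency $\nu(k)\approx\jb k$ is defined in Lemma \ref{lem-nu}.

\begin{theorem}\label{main}
Let $\mu$ be as above, and let $\mu$ and $f_0$ vanish for $|v|>R$. Assume that
\begin{equation}\label{data}
\sum_{|\alpha|\le 13}\|\partial_{x,v}^\alpha(f_0-\mu)\|_{L^1_xL^\infty_v}
+\sum_{p=1,2}\Big(\|\nabla\phi_0\|_{W^{12,p}}+\|\nabla\phi_1\|_{W^{11,p}}\Big)\le\eps_0 ,
\end{equation}
where $\eps_0$ is small enough in terms of $m_0,\mu,R$. Then \eqref{VKG} has a global classical solution, and $E=E^{osc}_++E^{osc}_-+E^r$, where for all $t\ge0$
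\begin{equation}\label{decay}
\begin{aligned}
\|E^{osc}_\pm(t)\|_{W^{1,p}}&\les\eps_0\jb t^{-3(1/2-1/p)},&& p\in[2,\infty],\\
\|E^r(t)\|_{W^{1,p}}&\les\eps_0\jb t^{-3(1-1/p)},&& p\in[1,\infty].
\end{aligned}
\end{equation}
The fields $E^{osc}_\pm$ are Klein--Gordon waves in the following sense. They are gradients, and there are $E^\infty_\pm\in H^{11}$ such that
\begin{equation}\label{osc}
\begin{aligned}
\|(\partial_t\mp i\nu(D))E^{osc}_\pm(t)\|_{W^{1,p}}&\les\eps_0^2\jb t^{-3(1-1/p)},\qquad p\in[1,\infty],\\
\|E^{osc}_\pm(t)-e^{\pm it\nu(D)}E^\infty_\pm\|_{H^{11}}&\les\eps_0^2\jb t^{-1/2}.
\end{aligned}
\end{equation}
\end{theorem}

The bounds \eqref{decay} are those of \cite[Theorem 1.1]{N}, endpoints included. Our assumption on $(\phi_0,\phi_1)$ is weaker than the one made there. The assumption on $f_0$ needs a comment.

\begin{remark}[The norm on $f_0$]\label{rem-data}
The statement in \cite{N} measures $f_0-\mu$ in $L^1_vW^{N_0+4,1}_x$, with $N_0\ge14$. Its proof uses more: see \cite[Section 6.3]{N}, which relies on $L^1_xL^\infty_v$ bounds for the perturbation and for its derivatives in both $x$ and $v$, up to order $N_0$. These bounds imply the first part of \eqref{data}. So does the printed norm if its $N_0+4$ derivatives are taken in $(x,v)$, by Sobolev embedding in $v$.

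With derivatives in $x$ alone, the printed statement is false. Take $\mu=0$, which is admissible, and
$$f_0=\eta\,\rho_0(x)\,\lambda^{-3}b(v/\lambda),\qquad \phi_0=-\eta(m_0^2-\Delta)^{-1}\rho_0,\qquad\phi_1=0,$$
where $\rho_0,b\in C_c^\infty$ are probability densities. The printed norm is $O(\eta)$, uniformly in $\lambda$. The conserved energy
$$\mathcal E=\iint(\jb v-1)f\,dxdv+\frac12\int\big(|\nabla_{t,x}\phi|^2+m_0^2\phi^2\big)dx+\iint\phi f\,dxdv$$
equals $O(\eta\lambda^2)-\frac12\eta^2\int\rho_0\,(m_0^2-\Delta)^{-1}\rho_0\,dx$, which is negative if $\lambda^2\ll\eta$. Then $\eta\|\phi(t)\|_{L^\infty}\ge|\mathcal E|$ for all $t$. Since $\|\phi\|_{L^\infty}\les\|E\|_{L^2}^{2/3}\|E\|_{L^\infty}^{1/3}$, the bounds \eqref{decay} cannot hold, however small $\eta$ is.
\end{remark}

\subsection{Difficulties and main ideas}

A force of size $t^{-3/2}$ is too large for a direct comparison with free transport, so its oscillation must be used. In \cite{N}, the characteristics and their Jacobian are expanded into oscillatory and transport parts, and each resulting interaction is estimated separately. We remove the oscillations from the equations before making any estimate.

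\subsubsection*{Langmuir's waves}
We define the waves by projecting the solution at time $t$ on the two discrete eigenmodes of the linearized system, using adjoint modes as in Case \cite{Case}. The waves then solve an equation whose source is quadratic and local in time. The remaining potential $\phi^r$ is given by a screened Poisson law, for which Penrose's condition holds.

\subsubsection*{Particles in an oscillatory field}
We substitute $v=w+\nabla_x\chi(t,x,w)$, where $\chi$ is linear in the waves. This is the oscillation-center transformation of plasma physics, due to Dewar \cite{Dewar}; see also \cite{CK}. By the Hamilton--Jacobi identity, the force on $w$ is $-\nabla_xK$ up to cubic terms, where $K$ is $\phi^r$ plus a quadratic potential. This force has size $t^{-3}$ and is a gradient, so phase mixing handles all the interactions at once. No resonance computation is needed in the Vlasov equation.

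\subsubsection*{Plasma echoes}
For a source acting at time $s$, the true and free velocity averages at time $t$ differ by a relative error $\eps/s$, which just fails to be integrable. Their gradients gain a factor $(t-s)^{-1}$, up to a logarithm of $t/s$. A geometric mean of the two bounds is integrable on $(0,t)$, uniformly in $t$. This gives the sharp rate for $E^r$.

\subsubsection*{Loss of derivatives}
The waves are two derivatives smoother than the velocity averages, by the mechanism of Glassey and Strauss \cite{GS}. This pays for Sobolev embedding, so the characteristics are only ever estimated in $L^\infty$.

\medskip

Several ingredients come from earlier work. The dispersion relation and formula \eqref{kappa} are in \cite{HKNR3,N}. Division by $\pm\nu(k)+k\cdot\hv$ is the basic device of \cite{Nvac,N}. Letting the time weights grow with the number of derivatives is taken from \cite{N}. The straightening of characteristics is from \cite{HKNR1}, and fractional norms are used against logarithmic losses in \cite{HNX,N}. As in \cite{N}, the interaction of two waves producing a third is removed by Shatah's normal form \cite{Shatah}. We prove everything we need from these sources. Only standard local existence theory and textbook Fourier analysis are taken for granted.

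\subsection{Outline of the paper and notation}

Section \ref{sec-lin} contains the linear theory, and Section \ref{sec-frame} the two identities. Section \ref{sec-boot} reduces Theorem \ref{main} to two propositions. The first is proved in Sections \ref{sec-char}--\ref{sec-density}, and the second in Section \ref{sec-wave}.

Implicit constants depend only on $m_0,\mu,R$. We write $B_\lambda=\{|v|\le\lambda\}$, and all momenta range over $B=B_{R+4}$. A \emph{moment} of $G(x,v)$ is
$$\rho_a[G]=\int a(v)G(x,v)\,dv,\qquad \|a\|_{C^{12}(B)}\le1,$$
and all bounds on moments are uniform in $a$. For functions of $x$, or of $(x,v)$, set
$$\|G\|_{(t)}=\|G\|_{L^1_xL^\infty_v}+\jb t^3\|G\|_{L^\infty_{x,v}} .$$
The $P_j$, $j\in\ZZ$, are the homogeneous Littlewood--Paley projections in $x$. We often use one letter for a symbol $\sigma(k)$ and the operator $\sigma(D)$. Appendix \ref{app-mult} lists the facts about multipliers that we use throughout. In particular, if $\sigma(k,v)$ has order $n$, then $\int\sigma(D,v)G\,dv$ is a rapidly convergent sum of multipliers of order $n$ applied to moments of $G$. We estimate it as one such term.

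\section{Linear theory}\label{sec-lin}

\subsection{Langmuir oscillatory waves}

Let $\kappa(u)\,du$ be the image of the measure $-\varphi'(\jb v)\,dv$ under $v\mapsto\hv_1$. On each sphere, $\hv_1$ is uniformly distributed in $[-|\hv|,|\hv|]$. Hence, with $\eta_u=(1-u^2)^{-1/2}$,
\begin{equation}\label{kappa}
\kappa(u)=-2\pi\int_{\eta_u}^\infty\varphi'(\eta)\eta^2\,d\eta=2\pi\eta_u^2\varphi(\eta_u)+4\pi\int_{\eta_u}^\infty\varphi(\eta)\eta\,d\eta .
\end{equation}
So $\kappa$ is even and as smooth as $\varphi$. For some $u_*\in[0,1)$, it is positive for $|u|<u_*$ and zero elsewhere. Moreover $\int\kappa=m_0^2-\tau_0^2$. Writing $r=|k|$, we have for any function $H$
\begin{equation}\label{reduce}
\int H(k\cdot\hv)\,k\cdot\nabla\mu\,dv=-\int H(ru)\,ru\,\kappa(u)\,du .
\end{equation}
The dispersion relation is
\begin{equation}\label{disp}
\nu^2=r^2+m_0^2+\int\frac{r^2u^2\kappa(u)}{\nu^2-r^2u^2}\,du=r^2+\Gamma(r^2/\nu^2),\qquad
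\Gamma(Y):=\tau_0^2+\int\frac{\kappa(u)\,du}{1-Yu^2}.
\end{equation}

\begin{lemma}\label{lem-nu}
Equation \eqref{disp} has a unique solution $\nu>r$. It is a symbol of order one in $k$, with $\nu^2\ge r^2+m_0^2$. As a function of $r$, it satisfies $0\le\nu'<1$ and $\nu''\approx\jb r^{-3}$.
\end{lemma}

\begin{proof}
The function $\Gamma$ is analytic and nondecreasing near $[0,1]$, with $\Gamma(0)=m_0^2$. Monotonicity gives existence, uniqueness and the lower bound. By the implicit function theorem, $\nu$ is smooth in $r^2$, and $\nu/r$ is analytic in $r^{-2}$ near $r=\infty$. Thus $\nu=r+\Gamma(1)/(2r)+O(r^{-3})$, and this expansion may be differentiated. Since $\nu'(0)=0$, it remains to show that $\nu''>0$ everywhere.

Parametrize the graph of $\nu$ by $y=r/\nu\in[0,1)$. By \eqref{disp}, $\nu=1/\theta(y)$ and $r=y/\theta(y)$, where
$$\theta^{-2}=\int\theta_u^{-2}\,d\varsigma(u),\qquad\theta_u(y)=\sqrt{(1-y^2)(1-u^2y^2)},\qquad d\varsigma=\tau_0^2\delta_0+\kappa\,du .$$
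Each $\theta_u$ is concave, being the geometric mean of two positive concave functions, and $\theta_0''<0$. One differentiation gives $\theta^{-3}\theta'=\int\theta_u^{-3}\theta_u'\,d\varsigma\le0$. By Cauchy--Schwarz, $\theta^{-4}(\theta')^2\le\int\theta_u^{-4}(\theta_u')^2d\varsigma$. A second differentiation then gives $\theta^{-3}\theta''\le\int\theta_u^{-3}\theta_u''\,d\varsigma<0$. Therefore $\nu''=-\theta^3\theta''/(\theta-y\theta')^3>0$.
\end{proof}

\begin{lemma}\label{lem-disp}
If $\sigma$ is a symbol of order $-1$, then for $t>0$
$$\|e^{\pm it\nu}\sigma(D)U\|_{W^{5/4,\infty}}\les\min\big\{t^{-3/2}\|U\|_{W^{3,1}},\ \|U\|_{H^2}\big\}\les\jb t^{-3/2}\|U\|_{W^{4,1}} .$$
\end{lemma}

\begin{proof}
The bound by $\|U\|_{H^2}$ and the last inequality follow from Sobolev embedding. The Hessian of $\nu$ in $k$ is positive definite. So on bounded frequencies, the kernel of $e^{\pm it\nu}$ is $O(t^{-3/2})$ by stationary phase \cite[Chapter VIII]{Stein}. For $j\ge1$, the kernel of $e^{\pm it\nu}P_j$ is
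$$\int_{\RR^3}e^{\pm it\nu+ik\cdot x}\zeta(2^{-j}|k|)\,dk=\frac{4\pi}{|x|}\int_0^\infty e^{\pm it\nu(r)}\sin(r|x|)\,\zeta(2^{-j}r)\,r\,dr,$$
with $\zeta$ smooth and supported in $[1/2,2]$. If $|x|\le\nu'(1)t/2$, the phase on the left has gradient $\gtrsim t$, and integration by parts gives the bound $2^{3j}\jb{2^jt}^{-2}$. Otherwise, van der Corput's lemma on the right gives $t^{-1}2^j(2^{-3j}t)^{-1/2}$. Both are $\les2^{5j/2}t^{-3/2}$. We can sum in $j$ because $\frac54+\frac52-1<3$.
\end{proof}

\subsection{Projection on the waves}

Let $T=\partial_t+\hv\cdot\nabla_x$ and $\omega_\pm(k,v)=i(\pm\nu(k)+k\cdot\hv)$. Since $|\omega_\pm|\ge(1-|\hv|)\nu$, the symbols $\omega_\pm^{-1}$ have order $-1$. From $T=(\partial_t\mp i\nu)+\omega_\pm$ we get, for any symbol $\sigma(k,v)$ and any $G(t,x,v)$,
\begin{equation}\label{key}
(\partial_t\mp i\nu)\int\sigma\omega_\pm^{-1}G\,dv=\int\sigma\omega_\pm^{-1}\,TG\,dv-\int\sigma G\,dv .
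\end{equation}
A state of the perturbed system is a triple $(\phi,\varpi,g)$, where $\varpi$ stands for $\partial_t\phi$ and $g$ for $f-\mu$. The Langmuir modes and their adjoints are
$$e_\pm=\big(1,\ \pm i\nu,\ \omega_\pm^{-1}\,ik\cdot\nabla\mu\big),\qquad
\ell_\pm(\phi,\varpi,g)=\varpi\pm i\nu\phi-\int\omega_\pm^{-1}g\,dv .$$

\begin{lemma}\label{lem-proj}
{\rm(a)} We have $\ell_\pm e_\mp=0$, and $d_\pm:=\ell_\pm e_\pm$ has an inverse of order $-1$.

{\rm(b)} If $(\partial_t^2-\Delta+m_0^2)\phi=-\int g\,dv$ and $Tg=\nabla\phi\cdot\nabla\mu+F$, then
$$(\partial_t\mp i\nu)\,\ell_\pm(\phi,\partial_t\phi,g)=-\int\omega_\pm^{-1}F\,dv .$$

{\rm(c)} If $\ell_+$ and $\ell_-$ both vanish on $(\phi,\varpi,g)$, then
\begin{equation}\label{poisson}
\phi=-\int\big(\nu^2-(D\cdot\hv)^2\big)^{-1}g\,dv,\qquad\varpi=\frac12\int(\omega_+^{-1}+\omega_-^{-1})g\,dv .
\end{equation}
\end{lemma}

\begin{proof}
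The product $\omega_+\omega_-=\nu^2-(k\cdot\hv)^2$ is even in $v$, so $\ell_\pm e_\mp=-\int(\omega_+\omega_-)^{-1}ik\cdot\nabla\mu\,dv=0$. By \eqref{reduce}, the evenness of $\kappa$, and \eqref{disp},
$$d_\pm=\pm2i\nu\Big(1+\int\frac{r^2u^2\kappa(u)\,du}{(\nu^2-r^2u^2)^2}\Big),\qquad
\int\omega_\pm^{-1}\,ik\cdot\nabla\mu\,dv=\nu^2-r^2-m_0^2 .$$
The first formula completes (a). By \eqref{key}, the left side in (b) is $(\partial_t^2+\nu^2)\phi+\int g\,dv-\int\omega_\pm^{-1}Tg\,dv$. After inserting the two equations, the terms in $\phi$ cancel by the second formula. For (c), subtract and add the two relations.
\end{proof}

\subsection{Phase mixing}

For any function $H(x)$ and $0\le s\le t$,
\begin{equation}\label{free}
\Big\|\int_B|H|(x-(t-s)\hw)\,dw\Big\|_{(t)}\les\|H\|_{(s)} .
\end{equation}
Indeed, the $L^1$ bound is Fubini's theorem. The integral is also $\les\|H\|_{L^\infty}$, and $\les(t-s)^{-3}\|H\|_{L^1}$ by a change of variables. One of $\jb s$ and $t-s$ is $\gtrsim\jb t$, so \eqref{free} follows.

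For a vector field $F(s,x,w)$ supported in $w\in B_R$, define
$$\cT F(t,x)=\int_0^t\int(\nabla_x\cdot F)(s,x-(t-s)\hw,w)\,dw\,ds .$$

\begin{lemma}\label{lem-T}
Uniformly in $j\in\ZZ$ and $t\ge0$,
$$\|P_j\cT F(t)\|_{(t)}\les\sup_{s\le t}\sum_{|\beta|\le2}\|P_j\partial_w^\beta F(s)\|_{(s)} .$$
\end{lemma}

\begin{proof}
Let $M$ be the right side, and let $I=\int P_jF(s,x-(t-s)\hw,w)\,dw$. Use $p=\hw$ as the variable of integration, and integrate by parts twice in $p$. With \eqref{free}, this gives $\|I\|_{(t)}+(t-s)^2\|\Delta I\|_{(t)}\les M$. By Bernstein's inequalities, $\|\nabla I\|_{(t)}\les2^j\jb{2^j(t-s)}^{-2}M$. Now integrate in $s$.
\end{proof}

\subsection{Green function of the screened problem}

The first relation in \eqref{poisson} is the screened Poisson law. We now show that the linear Vlasov equation coupled to it is stable.

\begin{proposition}\label{prop-lin}
Let $g(t,x,v)$ be supported in $v\in B$, and let $\phi$ be given by \eqref{poisson}. Set $S_a=\rho_a[g]-\cT(a\phi\nabla\mu)$. Then, uniformly in $j\in\ZZ$ and $t\ge0$,
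$$\sup_a\|P_j\rho_a[g](t)\|_{(t)}\les M:=\sup_a\sup_{s\le t}\|P_jS_a(s)\|_{(s)} .$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem-T}, it suffices to prove $\|P_j\phi(s)\|_{(s)}\les M$ for $s\le t$. Expand $(\omega_+\omega_-)^{-1}=\sum_l\sigma_l(k)a_l(v)$ as in \eqref{separate}, and let $\Sigma=-\sum_l\sigma_l(D)S_{a_l}$. Then $\|P_j\Sigma(s)\|_{(s)}\les M$ for $s\le t$. By \eqref{poisson} and \eqref{reduce},
$$\widehat\phi+\cL\star_t\widehat\phi=\widehat\Sigma,\qquad\cL(t,k)=-\int e^{-irut}\,iru\,\kappa_k(u)\,du,\qquad\kappa_k(u):=\frac{\kappa(u)}{\nu^2-r^2u^2}.$$
One plus the Laplace transform of $\cL$, evaluated at $-irz$ with $\operatorname{Im}z>0$, equals
$$\cD(z,k)=1-\int\frac{u\kappa_k(u)}{u-z}\,du=1+\int\frac{u^2\kappa_k(u)}{z^2-u^2}\,du .$$

\emph{Penrose's condition.} The function $\cD$ extends continuously to $\operatorname{Im}z\ge0$, $k\in\RR^3$, and tends to $1$ as $|z|+|k|\to\infty$. We claim that it has no zeros there, so that $|\cD|\gtrsim1$. We may assume $\kappa\not\equiv0$.
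\begin{itemize}
\item If $z^2\notin\RR$, the second formula shows that $\operatorname{Im}\cD\ne0$.
\item If $z$ is real and $0<|z|<u_*$, then $\operatorname{Im}\cD=-\pi z\kappa_k(z)\ne0$ by Plemelj's formula.
\item If $z$ is real and $|z|\ge u_*$, then $\cD\ge1$.
\item If $z^2\le0$, then $\cD\ge1-\int\kappa_k=(r^2+\tau_0^2)/\nu^2>0$ by \eqref{disp}.
\end{itemize}

\emph{The Green function.} It follows that $\widehat\phi=\widehat\Sigma+G\star_t\widehat\Sigma$, where
$$G(t,k)=\frac r{2\pi}\int_\RR e^{-irzt}\Big(\frac1{\cD(z,k)}-1\Big)dz .$$
Here $\cD^{-1}-1=O(|z|^{-2})$, and $G=0$ for $t<0$ by Cauchy's theorem. For real $z$ we have $\cD(-z,k)=\overline{\cD(z,k)}$. Hence for $t>0$
$$G(t,k)=G(t,k)-G(-t,k)=\int_\RR e^{-irzt}\,irz\,q(z,k)\,dz,\qquad q(z,k):=\frac{\kappa_k(z)}{|\cD(z,k)|^2}.$$
The function $q$ is even in $z$ and supported in $|z|\le u_*$. It is a symbol of order $-2$ in $k$ with values in $C^4_z$. Indeed, $\kappa_k$ is such a symbol with values in $C^5$, the Hilbert transform maps $C^5$ functions supported in $[-1,1]$ boundedly into $C^4$, and $|\cD|\gtrsim1$.

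Now $q$ is the one-dimensional marginal of the radial function $b(p,k)=-\partial_zq(|p|,k)/(2\pi|p|)$ of $p\in\RR^3$. Therefore $G(t,k)=\int e^{-itk\cdot p}\,ik\cdot p\;b(p,k)\,dp$. Setting $p=\hw$, we arrive at
$$\phi=\Sigma+\cT\big(\jb w^{-5}\,\hw\;b(\hw,D)\Sigma\big).$$
Since $b$ is a symbol of order $-2$ with values in $C^2_p$, its kernel lies in $L^1_xC^2_p$. Lemma \ref{lem-T} concludes the proof.
\end{proof}

\section{Nonlinear framework}\label{sec-frame}

Let $(f,\phi)$ be a regular solution of \eqref{VKG} with $f$ supported in $v\in B_{R+1}$, and set $g=f-\mu$. Then $Tg=\nabla\phi\cdot\nabla\mu-\nabla_v\cdot(Eg)$.

\subsection{Decomposition of the electric field}

Define
$$\phi_\pm=d_\pm^{-1}\ell_\pm(\phi,\partial_t\phi,g),\qquad(\phi^r,\varpi^r,g^r)=(\phi,\partial_t\phi,g)-\sum_\pm e_\pm\phi_\pm .$$
The fields of Theorem \ref{main} are $E^{osc}_\pm=-\nabla\phi_\pm$ and $E^r=-\nabla\phi^r$. We abbreviate $E^{osc}_\pm$ to $E_\pm$. By Lemma \ref{lem-proj}, the triple $(\phi^r,\varpi^r,g^r)$ satisfies \eqref{poisson}, and
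\begin{equation}\label{wave}
(\partial_t\mp i\nu)\phi_\pm=N_\pm:=-\int d_\pm^{-1}\,\nabla_v\omega_\pm^{-1}\cdot(Eg)\,dv .
\end{equation}
Thus $N_\pm$ is a multiplier of order $-2$ applied to products $E\rho_a[g]$.

\subsection{Oscillation centers}

Let $A(w)=\nabla_w\hw$, a symmetric invertible matrix. Define
\begin{equation}\label{chi}
\begin{gathered}
\chi(t,x,w)=-\sum_\pm\omega_\pm(D,w)^{-1}\phi_\pm,\\
\psi=\nabla_x\chi=\sum_\pm\omega_\pm^{-1}E_\pm,\qquad\xi=\nabla_w\chi=-A\sum_\pm\omega_\pm^{-2}E_\pm .
\end{gathered}
\end{equation}
These functions are real, since the two terms in each sum are complex conjugates. Note that $g^r=g+\psi\cdot\nabla\mu$. Next, set
$$K=\partial_t\chi+\jb{w+\psi}-\jb w+\phi .$$
By \eqref{wave}, $(\partial_t+\hw\cdot\nabla_x)\chi=-\sum_\pm(\phi_\pm+\omega_\pm^{-1}N_\pm)$. So the terms of $K$ that are linear in the waves cancel:
\begin{equation}\label{K}
K=\phi^r+K^q,\qquad K^q=\big[\jb{w+\psi}-\jb w-\hw\cdot\psi\big]-\sum_\pm\omega_\pm^{-1}N_\pm .
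\end{equation}

\begin{lemma}\label{lem-HJ}
Let $\dot X=\hat V$ and $\dot V=E(t,X)$. Suppose that $V=W+\psi(t,X,W)$ and that $I+\partial_w\psi$ is invertible. Then
\begin{equation}\label{HJ}
\dot W=Q(t,X,W),\qquad\frac d{dt}\big[X+\xi(t,X,W)\big]=\hat W+\widetilde Q(t,X,W),
\end{equation}
where $Q=-(I+\partial_w\psi)^{-1}\nabla_xK$ and $\widetilde Q=\nabla_wK^q+(\partial_w\xi)Q$.
\end{lemma}

\begin{proof}
The second derivatives of $\chi$ are symmetric. So at the point $(t,X,W)$,
$$\nabla_x\jb{w+\psi}=(\hat V\cdot\nabla_x)\psi,\qquad\nabla_w\jb{w+\psi}=\hat V+(\hat V\cdot\nabla_x)\xi .$$
Differentiating $V=W+\psi$ and $X+\xi$ in time, we obtain
\begin{align*}
(I+\partial_w\psi)\dot W&=-\nabla_x\phi-\partial_t\psi-(\hat V\cdot\nabla_x)\psi=-\nabla_xK,\\
\tfrac d{dt}[X+\xi]-(\partial_w\xi)\dot W&=\partial_t\xi+\hat V+(\hat V\cdot\nabla_x)\xi=\hat W+\nabla_wK .
\end{align*}
Finally, $\nabla_wK=\nabla_wK^q$.
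\end{proof}

\section{Nonlinear iterative scheme}\label{sec-boot}

\subsection{Bootstrap assumptions}

Fix $\delta=1/100$, and set
$$c_j(t)=\min\big\{2^{-\delta j},\ 2^{-10j}\jb t^{3/2+\delta}\big\},\qquad\Lambda=\Lambda(t)=\jb t^{1/6}.$$
Let $\eps_0\le\eps\ll1$. We assume that, on an interval $[0,T_*]$, $f$ is supported in $v\in B_{R+1}$ and
\begin{align}
\|E_\pm(t)\|_{H^{47/4}}+\jb t^{3/2}\|E_\pm(t)\|_{W^{5/4,\infty}}&\le\eps,\label{B1}\\
\|P_j\rho_a[g^r](t)\|_{(t)}&\le\eps\,c_j(t)\qquad\text{for all $j\in\ZZ$ and all $a$.}\label{B2}
\end{align}

At $t=0$, the field $E_\pm$ is obtained from $\nabla\phi_0$, $\nabla\phi_1$ and moments of $g(0)$ by multipliers of orders $0$, $-1$ and $-1$. Since $W^{13,1}\subset H^{11}\cap W^{10,\infty}$, assumption \eqref{data} gives
\begin{equation}\label{init}
\|E_\pm(0)\|_{H^{12}\cap W^{11,1}}+\sum_{|\beta|\le10}\|\partial^\beta_{x,v}(g,\psi)(0)\|_{(0)}\les\eps_0 .
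\end{equation}
In particular, \eqref{B1}--\eqref{B2} hold at $t=0$ with $C\eps_0$ in place of $\eps$.

\subsection{Consequences of the assumptions}

Two sizes occur: that of a wave, and that of a product of two waves. For $U(t,x,w)$, we write $U=\cO_1(\eta)$, respectively $U=\cO_2(\eta)$, if
$$\|\partial_x^\alpha\partial_w^\beta U\|_{L^2_xL^\infty_w}+\jb t^{3/2}\|\partial_x^\alpha\partial_w^\beta U\|_{L^\infty_{x,w}},\qquad\text{respectively}\qquad\|\partial_x^\alpha\partial_w^\beta U\|_{(t)},$$
is at most $C_\beta\,\eta\,\Lambda^{(|\alpha|-1)_+}$ for $|\alpha|\le10$ and all $\beta$. In words, each $x$-derivative after the first costs a factor $\Lambda$. A function that is $\cO_2(\eta)$ is also $\cO_1(\eta)$. By Leibniz's rule,
$$\cO_1(\eta)\,\cO_1(\eta')=\cO_2(\eta\eta'),\qquad\cO_1(\eta)\,\cO_2(\eta')=\jb t^{-3/2}\cO_2(\eta\eta').$$
By the chain rule, both classes are preserved under multiplication by a smooth function of $(w,U)$ with $U=\cO_1(\eps)$.

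\begin{lemma}\label{lem-size}
The bootstrap assumptions imply the following.
\begin{itemize}
\item[\rm(a)] For $0\le\gamma<10$ and $2\le p\le\infty$,
$$\|\rho_a[g^r]\|_{W^{\gamma,p}}+\|E^r\|_{W^{\gamma,p}}\les\eps\jb t^{-3(1-1/p)+\delta+3\gamma/20}.$$
\item[\rm(b)] $E^r=\cO_2(\eps)$, and $E_\pm,\psi,\nabla_x\psi,\xi=\cO_1(\eps)$.
\item[\rm(c)] Each $U\in\{E,\nabla E,\partial_tE,\rho_a[g]\}$ satisfies $\|U\|_{H^{39/4}}+\jb t^{3/2}\|U\|_{L^\infty}\les\eps$.
\item[\rm(d)] $\|\nabla N_\pm\|_{(t)}+\|\nabla^2N_\pm\|_{(t)}\les\eps^2$. Also $K^q,\nabla_xK^q=\cO_2(\eps^2)$ and $\nabla_xK,Q,\widetilde Q=\cO_2(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Bound $c_j$ by the geometric mean of its two entries, with weight $\gamma/10$ on the second. This gives
\begin{equation}\label{sum}
\sum_{j>0}2^{\gamma j}c_j(t)\les\jb t^{(3/2+\delta)\gamma/10}\le\Lambda^\gamma,\qquad0\le\gamma<10 .
\end{equation}

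(a) By \eqref{B2} and Bernstein's inequality, $\|P_j\rho_a[g^r]\|_{L^p}\les\eps c_j\min\{2^j,\jb t^{-1}\}^{3(1-1/p)}$. The sum over $j\le0$ is $\les\eps\jb t^{\delta-3(1-1/p)}$, and for $j>0$ we use the first bound in \eqref{sum}. By \eqref{poisson}, $E^r$ is a multiplier of order $-1$ applied to moments of $g^r$, so it obeys the same bound.

(b) By \eqref{poisson} and \eqref{B2}, $\|P_jE^r\|_{(t)}\les\eps2^j\jb{2^j}^{-2}c_j$. This is summable over $j\le0$, and \eqref{sum} with $\gamma=(|\alpha|-1)_+$ gives $E^r=\cO_2(\eps)$. Next, $H^{47/4}\subset W^{41/4,\infty}$. Interpolation in \eqref{B1} therefore yields
$$\|E_\pm\|_{W^{n+1/4,\infty}}\les\eps\jb t^{-3/2}\Lambda^{n-1},\qquad n=1,\dots,10 .$$
Hence $\sigma(D,w)E_\pm=\cO_1(\eps)$ for every $\sigma$ of order zero, and we apply this to \eqref{chi}.

(c) We have $g=g^r-\psi\cdot\nabla\mu$ and $\partial_tE=i\nu(E_+-E_-)-\nabla\varpi^r$. By \eqref{poisson}, $\nabla E^r$ and $\nabla\varpi^r$ are multipliers of order zero applied to moments of $g^r$. So (c) follows from \eqref{B1} and from (a) with $(\gamma,p)=(39/4,2)$ and $(1,\infty)$. Here we use $\delta+\frac3{20}\cdot\frac{39}4<\frac32$.

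(d) By (a) and (b), both $E$ and $\rho_a[g]$ obey the $\cO_1(\eps)$ bounds for $|\alpha|\le9$. So their product obeys the $\cO_2(\eps^2)$ bounds for $|\alpha|\le9$. If $\sigma$ has order zero, \eqref{wave} gives
$$\|\partial_x^\alpha\sigma(D,w)N_\pm\|_{L^p_xL^\infty_w}\les\sup_a\|E\rho_a[g]\|_{W^{(|\alpha|-1)_+,p}},\qquad p=1,\infty .$$
This proves the bound on $N_\pm$. It also shows that $\omega_\pm^{-1}N_\pm$ and its $x$-gradient are $\cO_2(\eps^2)$. The bracket in \eqref{K} vanishes to second order at $\psi=0$. By (b), it and its $x$-gradient are $\cO_2(\eps^2)$ as well. The last claim follows from $\nabla_xK=-E^r+\nabla_xK^q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The remaining sections prove the next two propositions under the bootstrap assumptions. The constants do not depend on $T_*$.

\begin{proposition}\label{prop-density}
For all $j$ and $a$, $\ \|P_j\rho_a[g^r](t)\|_{(t)}\les(\eps_0+\eps^{2-\delta})\,c_j(t)$.
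\end{proposition}

\begin{proposition}\label{prop-wave}
For $0\le s\le t\le T_*$,
\begin{align}
\|e^{\mp it\nu}E_\pm(t)-e^{\mp is\nu}E_\pm(s)\|_{H^{47/4}}&\les\eps^2\jb s^{-1/2},\label{energy}\\
\|E_\pm(t)\|_{W^{5/4,\infty}}&\les(\eps_0+\eps^2)\jb t^{-3/2}.\label{wavedecay}
\end{align}
\end{proposition}

Suppose first that $f_0-\mu$, $\phi_0$ and $\phi_1$ belong to $C_c^\infty$. The usual energy method gives a unique local solution, with $(g,\phi,\partial_t\phi)$ compactly supported and continuous in time with values in $H^{16}_{x,v}\times H^{17}\times H^{16}$. The solution continues as long as $\|E\|_{W^{1,\infty}}$ stays bounded. Indeed, this norm controls the $v$-support and $\|\nabla_{x,v}g\|_{L^\infty}$ along characteristics, and together these control the growth of the energy.

For such a solution, the best constant in \eqref{B1}--\eqref{B2} at time $t$ is continuous in $t$. Take $\eps=C_1\eps_0$, with $C_1$ large and then $\eps_0$ small. By \eqref{init} and the two propositions, \eqref{B1}--\eqref{B2} improve to the same bounds with $\eps/2$. Since $\|E\|_{L^\infty}\les\eps\jb t^{-3/2}$, the $v$-support stays in $B_{R+C\eps}$. Hence the solution is global and the assumptions hold for all time. Now \eqref{decay} follows from Lemma \ref{lem-size}(b). The first bound in \eqref{osc} follows from \eqref{wave} and Lemma \ref{lem-size}(d), and the second from \eqref{energy}.

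Consider now general data. Adding constants to $\phi_0,\phi_1$ does not change $E$, so by Sobolev's inequality we may assume $\phi_0,\phi_1\in L^{3/2}\cap L^6$. Truncation and mollification give $C_c^\infty$ perturbations that converge to $(f_0-\mu,\phi_0,\phi_1)$ in $L^2\times H^1\times L^2$. They satisfy the hypotheses with $C\eps_0$ and $R+1$. On bounded time intervals, the corresponding $E$ and $f$ are uniformly bounded in $W^{2,\infty}$. By the $L^2$ energy estimate for differences, the solutions converge in $L^2\times H^1\times L^2$, locally uniformly in time, to a classical solution. Then $E_\pm$ and $E^r$ converge in $L^2$, and all the bounds, including \eqref{energy}, pass to the limit. \qed

\section{Characteristics}\label{sec-char}

Fix $t\le T_*$. In this section and the next, $\Lambda$ means $\Lambda(t)$. At each time, $w\mapsto w+\psi$ is $O(\eps)$-close to the identity in $C^1(B)$, so it is a diffeomorphism onto its image. For $w\in B_{R+3}$ and $0\le s\le t$, let $Z_s=(X_s,W_s)$ be the trajectory in Lemma \ref{lem-HJ} with $Z_t=(x,w)$. Since $Q=\cO_2(\eps)$, we have $|W_s-w|\les\eps$, and $W_s$ stays in $B$. Write
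$$Z_s=Z_s^0+\Theta_s,\qquad Z^0_s=(x-(t-s)\hw,\ w).$$
We integrate \eqref{HJ}, using $\frac d{ds}\hat W_s=AQ$, and obtain
\begin{equation}\label{Theta}
\Theta_s=\Xi(t,Z_t)-\Xi(s,Z_s)+\int_s^tJ(s,\tau,Z_\tau)\,d\tau,
\end{equation}
where $\Xi=(\xi,0)$ and $J(s,\tau)=\big((\tau-s)AQ(\tau)-\widetilde Q(\tau),\,-Q(\tau)\big)$. By Lemma \ref{lem-size},
\begin{equation}\label{XiJ}
|\nabla_{x,w}^n\Xi(\tau)|\les\eps\jb\tau^{-3/2}\Lambda^{(n-1)_+},\qquad|\nabla_{x,w}^nJ(s,\tau)|\les\eps\jb\tau^{-2}\Lambda^{(n-1)_+},\qquad n\le10 .
\end{equation}

\begin{proposition}\label{prop-char}
Let $0\le s<t$ and $L=(t-s)\nabla_x+A(w)^{-1}\nabla_w$. For $|\alpha|\le10$,
$$|\partial_x^\alpha\Theta_s|\les\frac\eps{\jb s}\Lambda^{(|\alpha|-1)_+},\qquad|\nabla_w\Theta_s|\les\frac\eps{\jb s}\jb{t-s},\qquad|LZ_s|\les1+\log\frac{\jb t}{\jb s}.$$
\end{proposition}

\begin{proof}
The case $\alpha=0$ is immediate from \eqref{Theta} and \eqref{XiJ}. Fix $s$. Let $\partial$ be one of $\partial_x^\alpha$ (with $\alpha\ne0$), $\nabla_w$, $L$, and let $y(\tau)$ be $\Lambda^{|\alpha|-1}$, $\jb{t-s}$, $\jb\tau$ respectively. We claim that for $s\le s'\le\tau\le t$
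\begin{equation}\label{chain}
\jb\tau^{3/2}\big|\partial[\Xi(\tau,Z_\tau)]\big|+\jb\tau^2\big|\partial[J(s',\tau,Z_\tau)]\big|\les\eps\big(|\partial\Theta_\tau|+y(\tau)\big).
\end{equation}
If $\partial$ has order one, this holds because $|\partial Z^0_\tau|\les y(\tau)$; note that $LZ^0_\tau=((\tau-s)I,A^{-1})$. For $|\alpha|\ge2$, we may assume by induction that the proposition holds for derivatives of lower order. Apart from the term containing $\partial\Theta_\tau$, the chain rule produces terms $\nabla^nJ\prod_{i=1}^n\partial_x^{\alpha_i}Z_\tau$ with $n\ge2$, $\alpha_i\ne0$ and $\sum\alpha_i=\alpha$. Each is $\les\eps\jb\tau^{-2}\Lambda^{n-1}\Lambda^{|\alpha|-n}$. The same argument applies to $\Xi$, which proves \eqref{chain}.

Apply $\partial$ to \eqref{Theta} at time $s'$, take the supremum over $s'\in[s,t]$, and absorb the terms in $\partial\Theta$. This gives
$$|\partial\Theta_s|\les\eps\sup_{s\le\tau\le t}\jb\tau^{-3/2}y(\tau)+\eps\int_s^t\jb\tau^{-2}y(\tau)\,d\tau .$$
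All three bounds follow, the last because $|LZ^0_s|\les1$.
\end{proof}

\begin{remark}
Integrating \eqref{HJ} up to $t=\infty$ shows that particles scatter. Along each trajectory in the support of $f$, there are $X_\infty,V_\infty$ such that $|V(t)-V_\infty|\les\eps\jb t^{-3/2}$ and $|X(t)-X_\infty-t\hat V_\infty|\les\eps\jb t^{-1}$.
\end{remark}

\section{Density decay estimates}\label{sec-density}

\subsection{Velocity averages along the flow}

Fix a test function $a$. The substitution $v=w+\psi(t,x,w)$ turns $a\,dv$ into $\tilde a\,dw$, where $\tilde a=a(w+\psi)\det(I+\partial_w\psi)$. On $B_{R+3}$ we have
\begin{equation}\label{atilde}
|\partial_x^\alpha(\tilde a-a)|\les\eps\jb t^{-3/2}\Lambda^{(|\alpha|-1)_+}\quad(|\alpha|\le10),\qquad|L\tilde a|\les1 .
\end{equation}
For $F(x,w)$ supported in $w\in B_{R+1}$, define
$$\cA_sF=\int_{B_{R+3}}F(Z_s)\,\tilde a\,dw,\qquad\cA^0_sF=\int F(Z^0_s)\,a\,dw,\qquad
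[F]_s=\max_{|\beta|\le10}\frac{\|\partial_{x,w}^\beta F\|_{(s)}}{\Lambda^{(|\beta|-1)_+}} .$$
Both integrands vanish outside $B_{R+2}$. We use the norm $[\,\cdot\,]_t$ for functions of $x$ as well.

\begin{proposition}\label{prop-A}
For $0\le s<t$,
\begin{align}
[\cA_sF]_t&\les[F]_s,\label{A1}\\
[(\cA_s-\cA^0_s)F]_t&\les\eps\jb s^{-1}\big([F]_s+[\nabla_wF]_s\big),\label{A2}\\
\|\nabla\cA_sF\|_{(t)}+\|\nabla\cA^0_sF\|_{(t)}&\les\frac{1+\log(\jb t/\jb s)}{t-s}\,[F]_s .\label{A3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Straightening.} For fixed $x$, define $w'=w'(w)$ by $X_s=x-(t-s)\hw'$. We claim that
\begin{equation}\label{straight}
\|w'-w\|_{C^1_w(B_{R+3})}\les\eps\jb s^{-1}.
\end{equation}
It suffices to prove this for $\hw'-\hw$. If $t-s\ge1$, note that $(t-s)(\hw-\hw')$ is the first component of $\Theta_s$, and apply Proposition \ref{prop-char}. If $t-s\le1$, note that $\hw'$ is the average of $\hat V_\tau$ over $[s,t]$, where $V_\tau=W_\tau+\psi(\tau,Z_\tau)$. The same proposition gives $\|V_\tau-w\|_{C^1_w}\les\eps\jb s^{-1}$. This proves \eqref{straight}.

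So $w\mapsto w'$ is a diffeomorphism from $B_{R+3}$ onto a set between $B_{R+2}$ and $B$. Changing variables and using \eqref{free}, we get for any $H(x)$
\begin{equation}\label{BD}
\Big\|\int_{B_{R+3}}|H|(X_s)\,dw\Big\|_{(t)}\les\|H\|_{(s)} .
\end{equation}
The same change of variables gives, with $x'=x-(t-s)\hw'$,
$$(\cA_s-\cA^0_s)F=\int\Big[F(x',W_s)\,\tilde a\,\det\frac{\partial w}{\partial w'}-F(x',w')\,a(w')\Big]dw' .$$
The differences $W_s-w'$, $\tilde a-a(w')$ and $\det\frac{\partial w}{\partial w'}-1$ are all $O(\eps\jb s^{-1})$. By \eqref{free},
\begin{equation}\label{A0}
\|(\cA_s-\cA^0_s)F\|_{(t)}\les\eps\jb s^{-1}\big(\|F\|_{(s)}+\|\nabla_wF\|_{(s)}\big).
\end{equation}

\emph{Higher derivatives.} Let $1\le|\alpha|\le10$. Every term of $\partial_x^\alpha[F(Z_s)\tilde a]$, other than $(\partial_x^\alpha F)(Z_s)\tilde a$, contains an $x$-derivative of $\Theta_s$ or of $\tilde a$. By Proposition \ref{prop-char} and \eqref{atilde}, these terms are bounded by a constant times
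$$\frac\eps{\jb s}\Big(\Lambda^{|\alpha|-1}|F|+\sum_{n=1}^{|\alpha|}\Lambda^{|\alpha|-n}|\nabla_{x,w}^nF|\Big)(Z_s).$$
Hence \eqref{BD} gives
$$\|\partial_x^\alpha\cA_sF-\cA_s\partial_x^\alpha F\|_{(t)}\les\eps\jb s^{-1}\Lambda^{|\alpha|-1}[F]_s .$$
The operator $\cA^0_s$ commutes with $\partial_x$. Applying \eqref{BD} and \eqref{A0} to $\partial_x^\alpha F$, we obtain \eqref{A1} and \eqref{A2}.

\emph{Gain for the gradient.} Write $(t-s)\nabla_x=L-A^{-1}\nabla_w$ and integrate by parts in $w$:
$$(t-s)\nabla\cA_sF=\int\Big(L[F(Z_s)\tilde a]+(\operatorname{div}_wA^{-1})F(Z_s)\tilde a\Big)dw .$$
By Proposition \ref{prop-char} and \eqref{atilde}, the integrand is $\les(1+\log(\jb t/\jb s))(|F|+|\nabla_{x,w}F|)(Z_s)$. Now use \eqref{BD}. The same computation applies to $\cA_s^0$, and \eqref{A3} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-density}}

Let $S_a=\rho_a[g^r]-\cT(a\phi^r\nabla\mu)$. The weight $c_j$ is nondecreasing in time. So by Proposition \ref{prop-lin}, it suffices to prove
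\begin{equation}\label{goal}
\|P_jS_a(t)\|_{(t)}\les(\eps_0+\eps^{2-\delta})\,c_j(t).
\end{equation}
Set $h(s,x,w)=f(s,x,w+\psi(s,x,w))-\mu(w)$. Since $g^r=f-\mu+\psi\cdot\nabla\mu$,
$$\rho_a[g^r]=\int\tilde a\,h\,dw+S^q,\qquad S^q=\int\big[\tilde a-a-\nabla_w\cdot(a\psi)\big]\mu\,dw .$$
As $f$ is constant along trajectories, Lemma \ref{lem-HJ} gives
$$\frac d{ds}h(s,Z_s)=-(Q\cdot\nabla\mu)(s,Z_s)=(F+F^c)(s,Z_s),$$
where
$$F=\nabla_x\cdot(K\nabla\mu),\qquad F^c=\nabla\mu\cdot\big[(I+\partial_w\psi)^{-1}-I\big]\nabla_xK .$$
Moreover $\int_0^t\cA_s^0F(s)\,ds=\cT(aK\nabla\mu)$ and $K=\phi^r+K^q$. Therefore
\begin{equation}\label{S}
S_a=S^q+\cA_0h(0)+\int_0^t\cA_sF^c(s)\,ds+\cT(aK^q\nabla\mu)+\int_0^t(\cA_s-\cA_s^0)F(s)\,ds .
\end{equation}
By Bernstein's inequality and $\Lambda^9=\jb t^{3/2}$, any $U$ satisfies
\begin{equation}\label{bern}
\|P_jU\|_{(t)}\les\min\{1,\ 2^{-j},\ 2^{-10j}\jb t^{3/2}\}\,[U]_t\le c_j(t)\,[U]_t .
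\end{equation}

\emph{The first four terms of \eqref{S}.} The bracket in $S^q$ vanishes to second order in $(\psi,\partial_w\psi)$, so $[S^q]_t\les\eps^2$. Next,
$$h(0)=g(0,x,w+\psi(0))+\mu(w+\psi(0))-\mu(w),$$
so $[h(0)]_0\les\eps_0$ by \eqref{init}. Lemma \ref{lem-size} gives $[F^c(s)]_s\les\eps^2\jb s^{-3/2}$, which is integrable. By \eqref{A1} and \eqref{bern}, the first three terms satisfy \eqref{goal}. So does the fourth, by Lemma \ref{lem-T}, the bound $K^q=\cO_2(\eps^2)$, and \eqref{bern} at times $s\le t$.

\emph{The last term of \eqref{S}.} Let $U_s=(\cA_s-\cA_s^0)F(s)$. Since $\nabla_xK=\cO_2(\eps)$, we have $[F(s)]_s+[\nabla_wF(s)]_s\les\eps$. By \eqref{A2} and the first bound in \eqref{bern},
$$\int_0^t\|P_jU_s\|_{(t)}\,ds\les\eps^22^{-10j}\jb t^{3/2}\int_0^t\frac{ds}{\jb s}\les\eps^22^{-10j}\jb t^{3/2+\delta}.$$
We also have $\|P_jU_s\|_{(t)}\les2^{-\delta j}\|U_s\|_{(t)}^{1-\delta}\|\nabla U_s\|_{(t)}^\delta$. By \eqref{A2} and \eqref{A3},
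$$\int_0^t\|P_jU_s\|_{(t)}\,ds\les\eps^{2-\delta}2^{-\delta j}\int_0^t\frac{(1+\log(t/s))^\delta}{s^{1-\delta}(t-s)^\delta}\,ds .$$
The last integral is finite, and by scaling it does not depend on $t$. The two bounds together give \eqref{goal}. \qed

\section{Decay of the oscillatory field}\label{sec-wave}

We prove Proposition \ref{prop-wave}. Since $E_-=\overline{E_+}$, it suffices to treat $E_+$. By \eqref{wave},
\begin{equation}\label{Eplus}
(\partial_t-i\nu)E_+=\int\sigma(D,v)(Eg)\,dv,
\end{equation}
where $\sigma$ is a matrix symbol of order $-1$.

\subsection{Energy estimate}

Adding \eqref{key} with $G=Eg$ to \eqref{Eplus}, we find
$$(\partial_t-i\nu)\Big[E_++\int\sigma\omega_+^{-1}(Eg)\,dv\Big]=\int\sigma\omega_+^{-1}\Big[(\partial_tE+\hv\cdot\nabla_xE)\,g-E\,\nabla_v\cdot\big(E(\mu+g)\big)\Big]dv .$$
Integrate by parts in $v$ in the last term. Then each integral in this identity is a multiplier of order $-2$ applied to products of two or three of the functions in Lemma \ref{lem-size}(c). By \eqref{product}, such products are $O(\eps^2\jb t^{-3/2})$ in $H^{39/4}$. So both integrals are $O(\eps^2\jb t^{-3/2})$ in $H^{47/4}$, and Duhamel's formula gives \eqref{energy}.

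\subsection{Interaction with the regular part}

We turn to \eqref{wavedecay}, and apply Duhamel's formula to \eqref{Eplus}. By \eqref{init} and Lemma \ref{lem-disp}, $e^{it\nu}E_+(0)$ is $O(\eps_0\jb t^{-3/2})$ in $W^{5/4,\infty}$. In the source, write
\begin{equation}\label{split}
Eg=Eg^r-E^r(\psi\cdot\nabla\mu)-(E_++E_-)(\psi\cdot\nabla\mu).
\end{equation}
The first two terms give multipliers of order $-1$ applied to products $UV$. Here $V$ is $\rho_a[g^r]$ or $E^r$, and $\|U\|_{H^3}+\jb t^{3/2}\|U\|_{L^\infty}\les\eps$. By Lemma \ref{lem-size}(a),
\begin{align*}
\|UV\|_{W^{3,1}}&\les\|U\|_{H^3}\|V\|_{H^3}\les\eps^2\jb t^{-26/25},\\
\|UV\|_{H^2}&\les\|U\|_{L^\infty}\|V\|_{H^2}+\|U\|_{H^2}\|V\|_{L^\infty}\les\eps^2\jb t^{-5/2}.
\end{align*}
By Lemma \ref{lem-disp}, their contribution to $\|E_+(t)\|_{W^{5/4,\infty}}$ is at most
$$C\eps^2\int_0^t\min\big\{(t-s)^{-3/2}\jb s^{-26/25},\ \jb s^{-5/2}\big\}\,ds\les\eps^2\jb t^{-3/2}.$$

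\subsection{Quadratic oscillations}

The last term of \eqref{split} gives expressions $\sigma_0(D)(U_1U_2)$. Here $\sigma_0$ has order $-1$, and $U_n$ is a multiplier of order zero applied to $E_{\iota_n}$, with $\iota_n\in\{+,-\}$. Thus $U_n=\cO_1(\eps)$ and $\|U_n\|_{H^9}\les\eps$. Set $U_n'=(\partial_t-i\iota_n\nu)U_n$. By \eqref{wave} and Lemma \ref{lem-size}(c), $\|U_n'\|_{H^9}\les\eps^2\jb t^{-3/2}$.

Let $\cB$ be the bilinear multiplier with symbol $1/(i\Phi)$, where
\begin{equation}\label{Phi}
\Phi(k,l)=\iota_1\nu(k)+\iota_2\nu(l)-\nu(k+l).
\end{equation}
Then $(\partial_t-i\nu)\cB(U_1,U_2)=U_1U_2+\mathcal C$, with $\mathcal C=\cB(U_1',U_2)+\cB(U_1,U_2')$. Hence
$$\int_0^te^{i(t-s)\nu}(U_1U_2)(s)\,ds=\cB(U_1,U_2)(t)-e^{it\nu}\cB(U_1,U_2)(0)-\int_0^te^{i(t-s)\nu}\,\mathcal C(s)\,ds .$$
By Lemma \ref{lem-bil} and Leibniz's rule, $\cB$ maps $H^9\times H^9$ into $W^{4,1}$. So
$$\|\cB(U_1,U_2)(0)\|_{W^{4,1}}\les\eps^2,\qquad\|\mathcal C(s)\|_{W^{4,1}}\les\eps^2\jb s^{-3/2}.$$
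The same lemma gives
$$\|\cB(U_1,U_2)(t)\|_{W^{1,\infty}}\les\|U_1\|_{W^{6,\infty}}\|U_2\|_{W^{5,\infty}}+\|U_1\|_{W^{5,\infty}}\|U_2\|_{W^{6,\infty}}\les\eps^2\jb t^{-3}\Lambda^9=\eps^2\jb t^{-3/2}.$$
Now apply $\sigma_0(D)$, which maps $W^{1,\infty}$ into $W^{5/4,\infty}$, and use Lemma \ref{lem-disp}. The contribution to $\|E_+(t)\|_{W^{5/4,\infty}}$ is at most
$$C\eps^2\jb t^{-3/2}+C\eps^2\int_0^t\jb{t-s}^{-3/2}\jb s^{-3/2}\,ds\les\eps^2\jb t^{-3/2}.$$
This proves \eqref{wavedecay}, and completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Fourier multipliers}\label{app-mult}

We recall some standard facts; see \cite[Chapter 2]{BCD}. For noninteger $\gamma>0$, $W^{\gamma,p}$ denotes the Besov space $B^\gamma_{p,p}$. For such $\gamma$, $W^{\gamma,2}=H^\gamma$, the space $W^{\gamma,\infty}$ is a H\"older space, and $H^{\gamma+3/2}\subset W^{\gamma,\infty}$. For all $\gamma\ge0$,
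\begin{equation}\label{product}
\|UV\|_{H^\gamma}\les\|U\|_{L^\infty}\|V\|_{H^\gamma}+\|U\|_{H^\gamma}\|V\|_{L^\infty}.
\end{equation}

A symbol has \emph{order} $n$ if $|\partial^\alpha\sigma(k)|\le C_\alpha\jb k^{n-|\alpha|}$ for all $\alpha$. Then $\sigma(D)$ maps $H^\gamma$ into $H^{\gamma-n}$. For $1\le p\le\infty$, we have $\|\sigma(D)P_jU\|_{L^p}\les\jb{2^j}^n\|P_jU\|_{L^p}$, and $\sigma(D)$ maps $W^{\gamma,p}$ into $W^{\gamma',p}$ whenever $\gamma'<\gamma-n$. If $n<0$, the kernel of $\sigma(D)$ is integrable, also when $\sigma$ takes values in a Banach space. These $L^p$ statements follow by integrating by parts in the kernel of each dyadic piece.

We say that $\sigma(k,v)$ has order $n$ if it and all its $v$-derivatives have order $n$ in $k$, locally uniformly in $v$. Multiply such a symbol by a cutoff equal to one on $B$, and expand it in a Fourier series on a cube. This gives
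\begin{equation}\label{separate}
\sigma(k,v)=\sum_{l\in\ZZ^3}\sigma_l(k)a_l(v)\quad\text{for }v\in B,\qquad\|a_l\|_{C^{12}(B)}\le1 .
\end{equation}
The $\sigma_l$ have order $n$, with constants that decay faster than any power of $|l|$. Hence $\int\sigma(D,v)G\,dv=\sum_l\sigma_l(D)\rho_{a_l}[G]$ for $G$ supported in $v\in B$. It also follows that the $L^p_x$ bounds above hold for $\sigma(D,v)U$ in $L^p_xL^\infty_v$.

\section{Bilinear estimates}

\begin{lemma}\label{lem-bil}
Let $\cB$ have symbol $1/(i\Phi)$, with $\Phi$ as in \eqref{Phi}. If $p,p_1,p_2\in[1,\infty]$ and $1/p=1/p_1+1/p_2$, then
$$\|\cB(U,V)\|_{L^p}\les\|U\|_{W^{5,p_1}}\|V\|_{W^{5,p_2}} .$$
\end{lemma}

\begin{proof}
Let $\lambda=\min\{\jb k,\jb l\}$. We first show that $|\Phi|\gtrsim\lambda^{-1}$. By Lemma \ref{lem-nu},
$$\nu(k)+\nu(l)-\nu(k+l)\ge\nu(l)-|l|\gtrsim\jb l^{-1}.$$
By symmetry, this settles the signs $(+,+)$. For $(+,-)$, the same inequality for the pair $(k+l,-l)$ gives $-\Phi\gtrsim\jb l^{-1}$. If in addition $|k|\le|l|$, then $-\Phi\ge\nu(k+l)\ge m_0$. The case $(-,+)$ is symmetric, and $(-,-)$ is obvious.

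The derivatives of $\Phi$ of positive order are bounded. So the derivatives of $1/\Phi$ of order at most four are $O(\lambda^5)$, and those of $\Phi^{-1}\jb k^{-9/2}\jb l^{-9/2}$ are $O(\jb k^{-2}\jb l^{-2})$. The latter symbol therefore belongs to $H^4(\RR^6)$, and its inverse Fourier transform is integrable. By Minkowski's and H\"older's inequalities,
$$\|\cB(U,V)\|_{L^p}\les\|\jb D^{9/2}U\|_{L^{p_1}}\|\jb D^{9/2}V\|_{L^{p_2}},$$
and the lemma follows.
\end{proof}

\end{document}
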